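\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sq}{\mathbf{s}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\SEQ}{\operatorname{SEQ}}
\def\<{\left\langle}
\def\>{\right\rangle}

\title{Long cardinal sequences and chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a sequence $\sq$ of infinite cardinals and a regular $\kappa\ge\omega_2$,
let $\|\sq\|_\kappa$ be the sum of the terms taken at the places where $\sq$ is
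below $\kappa$ and at the limits of such places of uncountable cofinality.
We prove in ZFC that a sequence of any length with sum at most $2^\omega$ is
the cardinal sequence of a locally compact scattered space if
$\|\sq\|_\kappa<\kappa$ for all $\kappa$. Conversely, in every c.c.c.\
extension of a model of GCH, each cardinal sequence satisfies
$\|\sq\|_\kappa\le\kappa$ for all $\kappa$. We also show that if
$2^\omega\le\omega_2$, then no c.c.c.\ forcing adds a locally compact scattered
space of countable width and height $\omega_3$.
\end{abstract}

\maketitle

\section{Introduction}

For a scattered space $X$ we write $I_\alpha(X)$ for its $\alpha$th
Cantor--Bendixson level and $I_{<\alpha}(X)$ for the union of the earlier
levels. Listing the sizes of the infinite levels in their natural order, we
obtain the \emph{cardinal sequence} $\SEQ(X)$. An \emph{LCS space} is a locally
compact, scattered Hausdorff space, and $\mc C$ stands for the class of the
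cardinal sequences, of all lengths, of LCS spaces. The sequence of length
$\alpha$ with constant value $\kappa$ is written $\<\kappa\>_\alpha$.

Juh\'asz and Weiss, \cite{JW2}, described the members of $\mc C$ of length
$\omega_1$. In particular, every sequence of this length with values between
$\omega$ and $2^\omega$ belongs to $\mc C$. For longer sequences the answer
depends on the model, even among the c.c.c.\ extensions of $L$.

\begin{theorem}[Baumgartner, Shelah, \cite{BS}]\label{tm:BS}
If there is a $\Delta$-function on $\omega_2$, then some c.c.c.\ poset forces
$\<\omega\>_{\omega_2}\in\mc C$.
\end{theorem}

By Todorcevic, \cite{To}, such a function can be derived from
$\square_{\omega_1}$, so there is one in $L$.

\begin{theorem}[Juh\'asz, Shelah, Soukup, Szentmikl\'ossy,
\cite{JSSS2}]\label{tm:Cohen}
After adding any number of Cohen reals to $V$, every LCS space has at most
$(2^\omega)^V$ countable levels.
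\end{theorem}

Theorem \ref{tm:Cohen} strengthens a result of Just, \cite{Ju}, and Kunen,
\cite{Ku}, obtained the same bound in further models. On the positive side,
Theorem \ref{tm:BS} was extended to all lengths below $\omega_3$ in \cite{Ma}
and \cite{EV}. Soukup, \cite{So}, made $2^\omega$ arbitrarily large and
realized all the sequences of length $\omega_2$ with values at most $2^\omega$,
and Mart\'{\i}nez and Soukup, \cite{MS}, continued this work below $\omega_3$.
Mota and Weiss, \cite{MW}, forced $\<\rho\>_{\rho^{++}}\in\mc C$ for any given
regular $\rho$.

Here we treat sequences of arbitrary length, and all the c.c.c.\ extensions at
once.

\begin{definition}
Let $\sq=\<s_\alpha:\alpha<\eta\>$ be a sequence of infinite cardinals and let
$\kappa$ be a cardinal. Put $L=\{\alpha<\eta:s_\alpha<\kappa\}$, let $L'$ be the
set of those limit points $\beta<\eta$ of $L$ which have uncountable
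cofinality, and let
\[
\|\sq\|_\kappa=\sum\{s_\alpha:\alpha\in L\cup L'\}.
\]
\end{definition}

\begin{theorem}\label{tm:main}
Assume GCH and let $P$ be a c.c.c.\ poset. Then in $V^P$ the following hold for
every sequence $\sq=\<s_\alpha:\alpha<\eta\>$ of infinite cardinals.
\begin{enumerate}[(1)]
\item If $\sum_{\alpha<\eta}s_\alpha\le2^\omega$ and $\|\sq\|_\kappa<\kappa$ for
each regular $\kappa\ge\omega_2$, then $\sq\in\mc C$.
\item If $\sq\in\mc C$, then $\|\sq\|_\kappa\le\kappa$ for each regular
$\kappa\ge\omega_2$.
\end{enumerate}
\end{theorem}

Part (1) is a theorem of ZFC. The remaining case of equality really depends on
$P$. Indeed, $\sq=\<\omega\>_{\omega_2}$ has $\|\sq\|_{\omega_2}=\omega_2$, and
by Theorems \ref{tm:BS} and \ref{tm:Cohen} it belongs to $\mc C$ in some c.c.c.\
extensions of $L$ but not in others. So the two signs $<$ and $\le$ cannot be
replaced by each other. Equality is also attained at $\kappa=\rho^+$ for every
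uncountable regular $\rho$, because $\<\rho\>_{\rho^+}\in\mc C$ holds in $L$ by
\cite{KM}.

Soukup, \cite{So}, describes $\omega_2$ as a long-standing barrier for
the height and the width of LCS spaces. By part (2), c.c.c.\ forcing over GCH
cannot cross it.

\begin{corollary}\label{cor:main}
Assume GCH. In every c.c.c.\ extension an LCS space has at most $\omega_2$
countable levels and, for each uncountable $\rho$, at most $\rho^+$ levels of
size at most $\rho$. Moreover, none of the sequences
\[
\<\omega\>_{\omega_3},\qquad \<\rho\>_{\rho^{++}},\qquad
\<\rho\>_{\rho^+}{}^\frown\<\rho^{++}\>\qquad(\rho>\omega)
\]
belongs to $\mc C$.
\end{corollary}

In particular, all this is consistent with Martin's axiom and an arbitrarily
large continuum, and the theorem of Mota and Weiss cannot be proved for
uncountable $\rho$ by c.c.c.\ forcing over GCH. For countable width much less
than GCH is needed.

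\begin{theorem}\label{tm:thin}
If $2^\omega\le\omega_2$, then $\<\omega\>_{\omega_3}\notin\mc C$ in every
c.c.c.\ extension.
\end{theorem}

So the scheme of \cite{BS}, a preparatory forcing which adds no reals to a
model of CH followed by a c.c.c.\ forcing, cannot reach height $\omega_3$,
whatever the preparation is. We stress that our upper bounds concern extensions
with a chain condition. We do not determine how tall a space of countable width
can be in an arbitrary model.

The proofs consist of three steps.
\begin{enumerate}[(I)]
\item We bound the size of a level which is a limit of small levels and has
small uncountable cofinality (Theorem \ref{tm:ER}).
\item We show that a point whose level has large cofinality is determined by a
``\emph{code}'' consisting of one lower point and a small set from the ground
model (Definition \ref{df:code} and Theorem \ref{tm:code}). Counting the codes
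gives the upper bounds, for any chain condition (Theorem \ref{tm:bound}).
\item We build the spaces required in Theorem \ref{tm:main}(1)
(Theorem \ref{tm:space}).
\end{enumerate}
Step (I) adapts Baumgartner's use of the Erd\H os--Rado theorem for almost
disjoint families, \cite{Ba}. Step (II) is the main new argument. The idea of
getting a contradiction from a short piece of a ladder that is known in advance
comes from Shelah's bound on $2^{\aleph_\omega}$, \cite{Sh}. Step (III) combines
the recursion of \cite{JW1}, the almost disjoint sums of \cite{JSSS1}, and the
insertion of blocks between levels as in \cite{EV} and \cite{MS}.

\section{Small levels and their limits}\label{sc:small}

Let $X$ be an LCS space. We write $I_\alpha$ for $I_\alpha(X)$ when $X$ is
clear, and we use the following standard facts without mention.
\begin{enumerate}[(a)]
\item $I_{<\alpha}$ is open, and every neighborhood of a point of level at least
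$\alpha$ meets $I_\alpha$.
\item If $\beta$ is a limit ordinal, then every compact subset of $I_{<\beta}$
is contained in $I_{<\alpha}$ for some $\alpha<\beta$.
\item Every point $x$ has a base of compact open neighborhoods in which all the
other points have lower level than $x$. We call these \emph{cones} of $x$.
\end{enumerate}

In this section and the next one, $\mu\le\kappa$ are uncountable regular
cardinals of $V$, and $W$ is a generic extension of $V$ by a $\mu$-c.c.\ poset.
Cardinals and cofinalities $\ge\mu$ are the same in the two models.
\emph{Cardinal powers are always computed in $V$.} The chain condition will be
used through the usual covering property:
\begin{enumerate}
\item[(Cov)] if $A,B\in V$ and $g:A\to B$ is in $W$, then there is a function
$\bar g\in V$ such that $g(a)\in\bar g(a)\in[B]^{<\mu}$ for each $a\in A$.
\end{enumerate}
In particular, if $g(a)<\delta_a$ for all $a$, where the sequence of the
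ordinals $\delta_a$ is in $V$ and $\cf(\delta_a)\ge\mu$, then $g$ is dominated
by a function from $V$ with the same property.

In $W$ we fix an LCS space $X$ and a cone $U(x)$ for each $x\in X$. Renaming the
points, we can assume that
\[
I_\alpha=\{\alpha\}\times|I_\alpha|\quad\text{for each $\alpha$.}
\]

\begin{definition}
An ordinal $\alpha$ is a \emph{small level} if $0<|I_\alpha|<\kappa$. A limit
ordinal $\beta$ is a \emph{limit of small levels} if the small levels below
$\beta$ are cofinal in $\beta$. A \emph{ladder} on an ordinal $\beta$ of
cofinality $\nu\ge\mu$ is a strictly increasing continuous sequence
$\<\gamma_i:i<\nu\>\in V$ with supremum $\beta$.
\end{definition}

\begin{theorem}\label{tm:ER}
If $\beta$ is a limit of small levels and $\mu\le\cf(\beta)<\kappa$, then
$|I_\beta|\le2^{<\kappa}$.
\end{theorem}

\begin{proof}
Let $\nu=\cf(\beta)$ and choose in $W$ an increasing sequence
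$\<\alpha_i:i<\nu\>$ of small levels cofinal in $\beta$. Since $\kappa$ is
regular, there is a cardinal $\rho$ with $\nu\le\rho<\kappa$ such that
$|I_{\alpha_i}|\le\rho$ for each $i$. Assume on the contrary that
$\<y_\xi:\xi<(2^\rho)^+\>$ is a sequence of distinct points of $I_\beta$.

For all $\xi$ and $i$ pick $g(\xi,i)<\rho$ with
$\<\alpha_i,g(\xi,i)\>\in U(y_\xi)$. If $\xi\ne\zeta$, then
$U(y_\xi)\cap U(y_\zeta)$ is a compact subset of $I_{<\beta}$, so it is
contained in $I_{<\alpha_i}$ for some $i<\nu$. By (Cov) there are functions
$\bar g$ and $c$ in $V$ such that
\[
g(\xi,i)\in\bar g(\xi,i)\in[\rho]^{<\mu},\qquad c\{\xi,\zeta\}<\nu,\qquad
U(y_\xi)\cap U(y_\zeta)\subs I_{<\alpha_{c\{\xi,\zeta\}}}.
\]

Work in $V$. There are at most $2^\rho$ functions from $\nu$ into
$[\rho]^{<\mu}$, so $\bar g(\xi,\cdot)$ is the same function $b$ for
$(2^\rho)^+$ many $\xi$. By the Erd\H os--Rado theorem
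$(2^\nu)^+\to(\nu^+)^2_\nu$, among these indices there is a set $H$ of size
$\nu^+$ on whose pairs $c$ has a constant value $i$.

Now in $W$ the sets $U(y_\xi)\cap I_{\alpha_i}$ for $\xi\in H$ are pairwise
disjoint. So $\xi\mapsto g(\xi,i)$ is an injection of $H$ into $b(i)$, which
contradicts $|b(i)|<\mu$.
\end{proof}

We shall also need the following observation.

\begin{lemma}\label{lm:ladder}
If $\beta$ is a limit of small levels and $\cf(\beta)\ge\mu$, then there is a
ladder on $\beta$ whose terms are limits of small levels.
\end{lemma}

\begin{proof}
Take any ladder $\<\gamma_i:i<\nu\>$ on $\beta$. By (Cov) there is
$g:\nu\to\nu$ in $V$ such that each interval $[\gamma_i,\gamma_{g(i)})$ contains
a small level. Keep only the terms $\gamma_i$ for which $i$ is a limit ordinal
closed under $g$.
\end{proof}

\section{Codes}

We keep the assumptions of Section \ref{sc:small}.

\begin{definition}\label{df:code}
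For a point $z\in I_\alpha$ and a set $t$ let
\[
A(z,t)=I_\alpha\cap\bigcup\{U(x):x\in t\cap X\text{ and }z\in U(x)\}.
\]
We say that $\<z,t\>$ is a \emph{code} of the point $y$ if
$y\in\overline{A(z,t)}\subs U(y)$.
\end{definition}

Different points cannot have a common code. Indeed, if $y$ and $y'$ have one,
then $y\in U(y')$ and $y'\in U(y)$, and so $y=y'$.

\begin{theorem}\label{tm:code}
Let $\beta$ be a limit of small levels such that $\nu=\cf(\beta)$ satisfies
$\nu\ge\kappa$ and $\nu>\mu$. Let $\<\gamma_i:i<\nu\>$ be a ladder on $\beta$,
and let $\lambda$ be a cardinal such that $|I_{\gamma_i}|\le\lambda$ whenever
$\cf(i)=\mu$. Then every $y\in I_\beta$ has a code $\<z,t\>$ such that
\begin{enumerate}[(i)]
\item $z\in I_\alpha$ for some small level $\alpha<\beta$,
\item $t\in V$, $t\subs\{\gamma_i:i<\nu\}\times\lambda$ and $|t|<\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
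Let $S=\{i<\nu:\cf(i)=\mu\}$. This set is in $V$, and it is stationary in $\nu$.
For each $i\in S$ pick a point $x_i\in U(y)\cap I_{\gamma_i}$. By (Cov) there is
a sequence $\<b_i:i\in S\>\in V$ such that
\[
x_i\in b_i\subs\{\gamma_i\}\times\lambda\quad\text{and}\quad|b_i|<\mu.
\]
Observe that $b_i\cap X\subs I_{\gamma_i}$.

\begin{claim}
There are a small level $\alpha<\beta$ and an unbounded set $E\subs S$ with
$E\in V$ such that for each $i\in E$ we have $\alpha<\gamma_i$ and
\begin{equation}\label{eq:tight}
\text{if $x\in b_i\cap X$, then $U(x)\cap U(y)$ or $U(x)\setm U(y)$ is disjoint
from $I_\alpha$.}
\end{equation}
\end{claim}

\begin{proof}
Let $i\in S$ and $x\in b_i\cap X$. One of the compact sets $U(x)\cap U(y)$ and
$U(x)\setm U(y)$ omits $x$. That set is contained in $I_{<\gamma_i}$, and
hence in $I_{<\gamma_j}$ for some $j<i$. Since $|b_i|<\mu=\cf(i)$, a single
$j=h(i)<i$ works for all $x\in b_i\cap X$. Any larger index below $i$ works as
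well, so by (Cov) we can take $h\in V$.

By Fodor's lemma in $V$, the function $h$ has a constant value $j$ on an
unbounded set $E_0\in V$. Pick a small level $\alpha$ with
$\gamma_j\le\alpha<\beta$, and put $E=\{i\in E_0:\gamma_i>\alpha\}$.
\end{proof}

Let $i\in E$. The set $U(x_i)\cap U(y)$ is a neighborhood of $x_i$, so it meets
$I_\alpha$. Since $|I_\alpha|<\kappa\le\nu$, there is a point
$z\in U(y)\cap I_\alpha$ such that
\[
E'=\{i\in E:z\in U(x_i)\}
\]
is unbounded in $\nu$. Put
\[
A=I_\alpha\cap\bigcup\{U(x_i):i\in E'\}.
\]
For each $w\in A$ choose $i(w)\in E'$ with $w\in U(x_{i(w)})$. The set $E'$ need
not be in $V$, but $E$ and $I_\alpha=\{\alpha\}\times|I_\alpha|$ are. So (Cov)
and the regularity of $\kappa$ yield a set $e\in V$ such that
\[
\{i(w):w\in A\}\subs e\subs E\quad\text{and}\quad|e|<\kappa.
\]
Let $t=\bigcup\{b_i:i\in e\}$. Then (i) and (ii) hold.

\begin{claim}
$A\subs A(z,t)\subs U(y)$.
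\end{claim}

\begin{proof}
If $w\in A$, then $x_{i(w)}\in t$, and both $z$ and $w$ are in $U(x_{i(w)})$.
Thus $w\in A(z,t)$.

Assume now that $x\in t\cap X$ and $z\in U(x)$. Then $x\in b_i$ for some
$i\in E$, and $U(x)\cap U(y)$ meets $I_\alpha$ because it contains $z$. Hence
$U(x)\cap I_\alpha\subs U(y)$ by \eqref{eq:tight}.
\end{proof}

So $F=\overline{A(z,t)}$ is a compact subset of $U(y)$. For each $i\in E'$ we
have
\[
x_i\in\overline{U(x_i)\cap I_\alpha}\subs\overline A\subs F.
\]
Thus $F$ meets cofinally many levels below $\beta$, and so, being compact, it is
not contained in $I_{<\beta}$. The only point of $U(y)\setm I_{<\beta}$ is $y$.
Hence $y\in F$, and $\<z,t\>$ is a code of $y$.
\end{proof}

Next we count the codes.

\begin{lemma}\label{lm:count}
Let $\lambda^{<\kappa}=\lambda>\mu$. Assume that $|I_\gamma|\le\lambda$ whenever
$\gamma$ is a limit of small levels and $\cf(\gamma)=\mu$. Then
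\begin{enumerate}[(1)]
\item there are at most $\lambda$ small levels;
\item if $\beta$ is a limit of small levels, $\cf(\beta)\ge\kappa$ and
$\cf(\beta)>\mu$, then $|I_\beta|\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu=\max(\kappa,\mu^+)$. Our assumption on $\lambda$ implies
$\nu\le\lambda$. Assume on the contrary that there are at least $\lambda^+$
small levels, and let $\delta$ be the supremum of the first $\lambda^+$ of them.
By Lemma \ref{lm:ladder} there is a ladder $\<\gamma_i:i<\lambda^+\>$ on
$\delta$ whose terms are limits of small levels.

For each $i<\lambda^+$ of cofinality $\nu$ pick $y_i\in I_{\gamma_i}$. Choose in
$V$ a club subset $C$ of $i$ of order type $\nu$, and apply
Theorem \ref{tm:code} to the ladder on $\gamma_i$ which enumerates
$\{\gamma_j:j\in C\}$. We obtain a code $\<z_i,t_i\>$ of $y_i$. Since
$|t_i|<\kappa\le\cf(i)$, there is $r(i)<i$ such that $z_i$ is on a small level
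below $\gamma_{r(i)}$ and
\[
t_i\subs\{\gamma_j:j<r(i)\}\times\lambda.
\]
By Fodor's lemma in $W$, we have $r(i)=r$ for a fixed $r$ and $\lambda^+$ many
$i$.

There are at most $\lambda$ small levels below $\gamma_r$, so for these $i$
there are at most $\lambda$ possibilities for $z_i$. Since $t_i\in V$, there are
at most $\lambda^{<\kappa}=\lambda$ possibilities for $t_i$. Thus two different
points $y_i$ have a common code, which is impossible.

\smallskip
\noindent(2) By (1) we have $\cf(\beta)\le\lambda$. Take a ladder on $\beta$ as
in Lemma \ref{lm:ladder}. By Theorem \ref{tm:code} every point of $I_\beta$ has
a code satisfying (i) and (ii) for this ladder. As above, there are at most
$\lambda$ such pairs.
\end{proof}

\begin{theorem}\label{tm:bound}
Let $\mu<\kappa$ be uncountable regular cardinals, and let $X$ be an LCS space
in a $\mu$-c.c.\ extension of $V$. Let $Y$ be the union of the levels of $X$ of
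size less than $\kappa$, and of those levels whose index is a limit of small
levels and has cofinality at least $\mu$. Then $|Y|\le(2^{<\kappa})^V$.
\end{theorem}

\begin{proof}
Put $\lambda=2^{<\kappa}$. Since $\kappa$ is regular,
$\lambda^{<\kappa}=\lambda\ge\kappa>\mu$. By Theorem \ref{tm:ER} the remaining
assumption of Lemma \ref{lm:count} also holds. So there are at most $\lambda$
small levels, and hence at most $\lambda$ limits of small levels. If such a
limit $\beta$ has cofinality at least $\mu$, then $|I_\beta|\le\lambda$. This
follows from Theorem \ref{tm:ER} if $\cf(\beta)<\kappa$, and from
Lemma \ref{lm:count}(2) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(2) and Corollary \ref{cor:main}]
Apply Theorem \ref{tm:bound} with $\mu=\omega_1$. Under GCH we have
$2^{<\kappa}=\kappa$, which gives Theorem \ref{tm:main}(2). For the corollary
take $\kappa=\omega_2$ and $\kappa=\rho^+$.
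\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:thin}]
Let $\mu=\kappa=\omega_1$ and $\lambda=\omega_2$. Then
$\lambda^{<\kappa}=\omega_2\cdot2^\omega=\lambda$. If all the levels of $X$ are
countable, then Lemma \ref{lm:count}(1) applies, and so $X$ has at most
$\omega_2$ non-empty levels.
\end{proof}

\begin{remark}
The three-step forcing of \cite{So} satisfies the $\omega_2$-c.c.\ and starts
from GCH. Theorem \ref{tm:bound} with $\mu=\omega_2$ and $\kappa=\omega_3$ shows
that in that model an LCS space has at most $\omega_3$ levels of size at most
$\omega_2$, however large the continuum is.
\end{remark}

\section{Construction of the spaces}

In this section we work in ZFC. The following result contains
Theorem \ref{tm:main}(1).

\begin{theorem}\label{tm:space}
Let $\sq=\<s_\alpha:\alpha<\eta\>$ be a sequence of infinite cardinals with
$\sum_{\alpha<\eta}s_\alpha\le2^\omega$. If $\|\sq\|_\kappa<\kappa$ for each
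regular $\kappa\ge\omega_2$, then $\sq\in\mc C$.
\end{theorem}

We begin with some operations on LCS spaces.

\begin{lemma}\label{lm:glue}
Let $S$ be an LCS space, and let $\<T_j:j\in J\>$ be clopen subsets of $S$ such
that $T_j\cap T_k$ is compact for $j\ne k$. For each $j$ let $\hat T_j$ be an
LCS space which contains $T_j$ as an open subspace. Assume that the sets
$\hat T_j\setm T_j$ are disjoint from each other and from $S$. Then
$S\cup\bigcup_j\hat T_j$ carries an LCS topology in which $S$ and all the
$\hat T_j$ are open subspaces. In particular, every point keeps its level.
\end{lemma}

\begin{proof}
Any two of the given spaces meet in a common open subspace. So they are open
subspaces of the topology which they generate on the union, and only the
Hausdorff property needs checking. Let $p\in\hat T_j\setm T_j$. If $x\in S$ and
$U$ is a compact open neighborhood of $x$ in $S$, then $U$ and
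$\hat T_j\setm(U\cap T_j)$ separate $x$ and $p$. If $q\in\hat T_k\setm T_k$ and
$k\ne j$, then $\hat T_k$ and $\hat T_j\setm(T_j\cap T_k)$ separate $q$ and $p$.
\end{proof}

Suppose that we have at most $2^\omega$ LCS spaces $Y_j$ with
$|I_0(Y_j)|=\omega$. Identify the sets $I_0(Y_j)$ with the members of an almost
disjoint family on $\omega$, and apply Lemma \ref{lm:glue} with $S=\omega$. We
call the result the \emph{almost disjoint sum} of the spaces $Y_j$. It has
countably many isolated points, and for $\xi>0$ its $\xi$th level is the
disjoint union of the sets $I_\xi(Y_j)$. For $\omega\le\sigma\le2^\omega$ let
$\Psi_\sigma$ be an almost disjoint sum of $\sigma$ convergent sequences.

Next let $Y$ be an LCS space, and for $u\in I_0(Y)$ let $K_u$ be a non-empty
compact scattered space. To \emph{graft} the spaces $K_u$ on $Y$ means to
replace each $u$ with $K_u$. The topology is generated by the open subsets of
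the spaces $K_u$, and by the preimages of the open subsets of $Y$ under the map
which collapses each $K_u$ to $u$. The result is an LCS space in which every
$K_u$ is clopen, and it is compact if $Y$ is. We use two cases.
\begin{enumerate}[(G1)]
\item If each $K_u$ has height $\rho+1$, then for $\xi>0$ the points of
$I_\xi(Y)$ move to level $\rho+\xi$.
\item If $Y$ has height $2$, $I_0(Y)=\omega$, and the heights of the spaces
$K_n$ increase strictly to $\rho$, then the points of $I_1(Y)$ move to level
$\rho$.
\end{enumerate}

The last lemma will serve at the stages of cofinality $\omega_1$. We call a
sequence of sets \emph{discrete} if it is disjoint and locally finite.

\begin{lemma}\label{lm:step}
Let $S$ be a $\sigma$-compact LCS space, and let $\mc T$ be a countable family
of clopen subsets of $S$ with pairwise compact intersections. For $m<\omega$ let
$T_m\in\mc T$ and $\xi_m$ be such that $T_m\cap I_{\xi_m}(S)$ is not covered by
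a compact set. Then there is a discrete sequence $\<C_m:m<\omega\>$ such that
\begin{enumerate}[(i)]
\item $C_m\subs T_m$ is a cone of a point of level $\xi_m$,
\item each $T\in\mc T$ meets only finitely many of those $C_m$ for which
$T_m\ne T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mc T=\{T^k:k<\omega\}$ and $S=\bigcup_mW_m$, where the $W_m$ are
increasing compact open sets. By recursion choose $C_m$ as in (i), disjoint from
the compact set
\[
W_m\cup\bigcup_{k<m}C_k\cup\bigcup\{T_m\cap T^k:k\le m,\ T^k\ne T_m\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:space}]
We can assume $\eta>0$. Put $s_\eta=\omega$. For $\alpha<\beta$ let
$\beta-\alpha$ denote the order type of $[\alpha,\beta)$.

\begin{definition}
Let $\alpha<\beta\le\eta$. An \emph{$(\alpha,\beta)$-space} is an LCS space $Y$
of height $(\beta-\alpha)+1$ such that $|I_0(Y)|=\omega$ and
\[
|I_\xi(Y)|=s_{\alpha+\xi}\quad\text{for }0<\xi\le\beta-\alpha.
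\]
An \emph{$(\alpha,\beta)$-block} is a compact space satisfying the same
requirements, except that its last level is a singleton.
\end{definition}

If we delete the last level of an $(\alpha,\beta)$-space and take the one-point
compactification, then we get an $(\alpha,\beta)$-block. It is enough to find a
$(0,\eta)$-space: deleting its last level and adding $s_0$ isolated points
gives a space with cardinal sequence $\sq$.

We show by induction on $\beta\le\eta$ that there is an $(\alpha,\beta)$-space
for each $\alpha<\beta$. Assume that $\alpha<\gamma<\beta$ and that we have a
$(\gamma,\beta)$-space. Graft copies of an $(\alpha,\gamma)$-block on it, and
take the topological sum of the result and an $(\alpha,\gamma)$-space. By (G1)
this is an $(\alpha,\beta)$-space. So it suffices to find
$(\gamma,\beta)$-spaces for cofinally many $\gamma<\beta$.

\medskip
\noindent{\bf Case 1.} \emph{$\beta=\gamma+1$.}

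Then $\Psi_{s_\beta}$ is a $(\gamma,\beta)$-space.

\medskip
\noindent{\bf Case 2.} \emph{$\cf(\beta)=\omega$.}

Given $\gamma<\beta$, choose $\gamma<\beta_0<\beta_1<\cdots$ cofinal in $\beta$,
and graft a $(\gamma,\beta_n)$-block on the $n$th isolated point of
$\Psi_{s_\beta}$. By (G2) we obtain a $(\gamma,\beta)$-space.

\medskip
From now on let $\nu=\cf(\beta)>\omega$. Put
\[
m(\gamma)=\min\{s_\alpha:\gamma<\alpha<\beta\}\quad\text{and}\quad
\sigma=\sup\{m(\gamma):\gamma<\beta\}.
\]
The function $m$ is non-decreasing, and $s_\alpha\le\sigma$ for cofinally many
$\alpha<\beta$. So our assumption for $\kappa=(\sigma+\omega_1)^+$, or
$s_\eta=\omega$ if $\beta=\eta$, gives
\begin{equation}\label{eq:top}
s_\beta\le\sigma+\omega_1.
\end{equation}
If $\nu\ge\omega_2$, then $\|\sq\|_\nu<\nu$, so $s_\alpha<\nu$ for fewer than
$\nu$ ordinals $\alpha$. Thus $m(\gamma)\ge\nu$ for all large $\gamma<\beta$.
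Hence the next two cases exhaust the remaining possibilities.

\medskip
\noindent{\bf Case 3.} \emph{$m(\gamma)\ge\nu$ for all large $\gamma<\beta$.}

We consider only such $\gamma$. Take the almost disjoint sum of
$(\gamma,\delta)$-blocks, where $\delta$ runs over a cofinal subset of
$(\gamma,\beta)$ of size $\nu$. Since $\nu\le m(\gamma)$, its one-point
compactification is a $(\gamma,\beta)$-block.

If $s_\beta\le m(\gamma)$ for all large $\gamma$, then for these $\gamma$ the
almost disjoint sum of $s_\beta$ copies of this block is a
$(\gamma,\beta)$-space.

Otherwise $s_\beta=\sigma$ by \eqref{eq:top}. Fix $\gamma$, and choose an
increasing sequence $\<\gamma_i:i<\nu\>$ cofinal in $(\gamma,\beta)$. Form the
almost disjoint sum of $m(\gamma_i)$ copies of a $(\gamma_i,\beta)$-block, and
graft $(\gamma,\gamma_i)$-blocks on it. Call the result $Y_i$. The levels of
$Y_i$ have the sizes required of a $(\gamma,\beta)$-space, except that level
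$\gamma_i-\gamma$ is countable and the last level has size $m(\gamma_i)$. Since
$\nu\le m(\gamma)$ and $\sum_{i<\nu}m(\gamma_i)=\sigma$, the almost disjoint sum
of the spaces $Y_i$ is a $(\gamma,\beta)$-space.

\medskip
\noindent{\bf Case 4.} \emph{$\nu=\omega_1$ and $s_\alpha=\omega$ for cofinally
many $\alpha<\beta$.}

Now $s_\beta\le\omega_1$ by \eqref{eq:top}. Given $\gamma<\beta$, choose a
strictly increasing continuous sequence $\<\beta_i:i<\omega_1\>$ cofinal in
$\beta$ such that $\beta_0=\gamma$ and $s_{\beta_{i+1}}=\omega$ for each $i$.
Put $\rho_i=\beta_i-\gamma$.

By recursion on $i<\omega_1$ we construct a $\sigma$-compact LCS space $S_i$ of
height $\rho_i+1$, in such a way that $S_j=I_{<\rho_j+1}(S_i)$ for $j<i$. We
also keep a countable family of clopen subsets of $S_i$ with pairwise compact
intersections. Infinitely many of them are called \emph{active}, and each active
set contains infinitely many points of $I_{\rho_i}(S_i)$. At later stages an
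active set receives new points, the other sets do not, and the intersection of
two sets never changes.

Let $S_0=\omega$, partitioned into infinitely many infinite active sets. Assume
that $i>0$ and that the earlier stages are done. Put $S=\bigcup_{j<i}S_j$, and
let $\mc T$ be the family of the sets introduced so far, with all the points
they have received. Then $S$ is $\sigma$-compact, and $\mc T$ consists of clopen
subsets of $S$ with pairwise compact intersections. If $i=j+1$, let
$\xi_m=\rho_j$ for all $m$. If $i$ is a limit, let $\<\xi_m:m<\omega\>$ increase
strictly to $\rho_i$.

For each active $T$ and each $m$, no compact set covers $T\cap I_{\xi_m}(S)$.
Indeed, if $K$ is compact, then the open set $T\setm K$ contains a point of
level at least $\xi_m$. So Lemma \ref{lm:step} is available for active sets, and
we apply it twice.

First we apply it with pairwise distinct active sets $T_m$, and we let $R_i$ be
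the union of the cones obtained. Then $R_i$ is clopen, and by (ii) it has
compact intersection with each member of $\mc T$. We add $R_i$ to $\mc T$, and
we declare it active if and only if $i$ is a successor.

Next we partition $\omega$ into infinitely many infinite \emph{groups}. We
assign the groups to the active sets so that each active set gets infinitely
many of them. Let $T_m$ be the set to which the group of $m$ is assigned, and
let $\<C_m:m<\omega\>$ be given by Lemma \ref{lm:step}. For a group $g$ put
$D_g=\bigcup_{m\in g}C_m$. These are disjoint clopen subsets of $S$. Define the
compact space $\hat D_g\supset D_g$ by grafting the cones $C_m$, $m\in g$,
\begin{itemize}
\item on a $(\beta_j,\beta_i)$-block if $i=j+1$,
\item on a convergent sequence if $i$ is a limit.
\end{itemize}
Glue the spaces $\hat D_g$ to $S$ by Lemma \ref{lm:glue} to obtain $S_i$, and
add the new points of $\hat D_g$ to the active set to which $g$ was assigned.
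Any other member of $\mc T$ meets only finitely many $C_m$ with $m\in g$, so the
new points of $\hat D_g$ are not in its closure. Thus all our sets remain
clopen. By (G1) and (G2) the other requirements hold as well, and the recursion
is complete.

The space $S^*=\bigcup_{i<\omega_1}S_i$ has height $\beta-\gamma$ and countably
many isolated points. Its level $\rho_i$ is countably infinite for each $i$, and
every other level $\xi$ has size $s_{\gamma+\xi}$. Our sets are clopen in $S^*$
and have pairwise compact intersections. There are $\omega_1$ active ones, and
each of them meets cofinally many levels.

Finally, we apply Lemma \ref{lm:glue} to $S^*$. For each limit $i<\omega_1$ let
$\hat R_i$ be obtained by grafting the cones which form $R_i$ on
$\Psi_{s_{\beta_i}}$. By (G2) this adds $s_{\beta_i}$ points to level $\rho_i$.
Choose also $s_\beta$ active sets $T$, and for each of them let $\hat T$ be its
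one-point compactification. This puts $s_\beta$ points on level $\beta-\gamma$.
The space obtained is a $(\gamma,\beta)$-space, which completes the induction.
\end{proof}

\end{document}
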